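\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}

\title{Virial theorem and hierarchical collapse of a multi-component
self-gravitating Brownian gas with inertia in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time evolution of a two-dimensional mixture of
self-gravitating Brownian particles without neglecting their inertia. We use the
mean-field Kramers-Poisson system in the whole plane, with arbitrary masses,
friction coefficients $\xi_s$ and temperature $T$, and with rotation-invariant
initial data of any size. We show that the critical temperature $T_c$ of the
overdamped Virial theorem is the average of a sequence of critical temperatures
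$T_1>\dots>T_p$, and we obtain the law of the moment of inertia at finite
friction. For $T<T_1$, the heaviest species collapse into nested shells. Their
radii decrease as $e^{-a_st}$, where the exact rates $a_s$ solve a concave
maximization problem. The velocities become Maxwellian, but at the temperatures
$T/(1-a_s/\xi_s)$ instead of $T$. Under an explicit non-degeneracy condition, we
also obtain the density profile of each shell and of the evaporating halo formed
by the other species.
\end{abstract}

\section{Introduction}

In two dimensions, the Virial of the gravitational force is a constant. For
Brownian particles, this leads to a critical temperature. Chavanis and Sire
\cite{cs} derived the Virial theorem for $N$ such particles with inertia and
unequal masses. It involves the kinetic energy, which is unknown out of
equilibrium, and they closed it in the limit of strong friction $\xi$. In an
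unbounded domain, the moment of inertia then obeys (we set $k_B=1$)
\begin{equation}\label{old}
\xi\dot I=4N(T-T_c),\qquad T_c=\frac{G}{4N}\sum_{\alpha\ne\beta}m_\alpha m_\beta .
\end{equation}
In the mean-field limit, $T_c=GM^2/4N$. This leaves two questions: what happens at
finite friction, and whether one critical temperature can describe a mixture.

Later work has mainly concerned the overdamped limit, described by the
Smoluchowski-Poisson (or Keller-Segel) system. Equation (\ref{old}) extends to
unequal frictions \cite{chav}, and holds only until Dirac peaks form \cite{cm}.
The radial solutions with one species are now classified \cite{bc}, and the
collapse of two species is studied in \cite{sopik}. For mixtures, it is known that
the free energy is controlled by a condition on {\it every subset} of species
\cite{csw,wol,sw}. This condition appears in the blow-up of two species
\cite{cev} and in the critical case \cite{kw}, and a similar one governs the
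partition function at finite $N$ \cite{as}. With inertia, the situation is
different. Smooth solutions in two dimensions are global \cite{npt,degond}, so a
collapse must take an infinite time. The large time behaviour in an external
potential is studied in \cite{dolb}, but we know of no description of the collapse
of a mixture with inertia.

Here, we give this description for the mean-field model with rotational symmetry.
The species split into groups $\Gamma_1,\dots,\Gamma_p$ with explicit critical
temperatures $T_1>\dots>T_p$. For all values of the parameters, we prove that
\begin{equation}\label{new}
\sum_s\xi_sI_s(t)=4t\sum_{j=1}^pN_{\Gamma_j}(T-T_j)_++O(\sqrt t),
\end{equation}
where $I_s$ is the moment of inertia of species $s$ and $x_+=\max(x,0)$. The slope
agrees with Eq.~(\ref{old}) if and only if $T\ge T_1$. We also find the exact rate
of collapse and the final temperature of each species. For equal frictions, a group
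with $T_j>T$ contracts as $e^{-\xi(1-T/T_j)t}$ at its own temperature $T_j$. The
main tool is a modified free energy in which the entropy of each species is
weighted by its final temperature, and not by the temperature of the bath.

The paper is organized as follows. In Sec.~\ref{model}, we present the model and
its moment equations. In Sec.~\ref{crit}, we define the rates and the critical
temperatures. In Sec.~\ref{vir}, we construct the modified free energy and prove
Eq.~(\ref{new}). In Sec.~\ref{dyn}, we obtain the temperatures, the radii and the
density profiles. The Conclusion lists the different regimes and the limits of our
results. Appendix~\ref{exist} recalls why solutions are global, and
Appendix~\ref{uniq} proves that the profiles are unique.

\section{Kinetic model of the multi-component gas}\label{model}

\subsection{The Kramers-Poisson system}

The species are labelled by $s\in\Omega=\{1,\dots,\ell\}$. Species $s$ has $N_s>0$
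particles of mass $m_s>0$ and friction coefficient $\xi_s>0$. We set $M_s=m_sN_s$.
For $A\subset\Omega$, we write $N_A=\sum_{s\in A}N_s$ and $M_A=\sum_{s\in A}M_s$,
with $N=N_\Omega$ and $M=M_\Omega$. In a bath at temperature $T>0$, the
distribution functions obey
\begin{equation}\label{kp}
\frac{\partial f_s}{\partial t}+\bv\cdot\frac{\partial f_s}{\partial\br}
-\nabla\Phi\cdot\frac{\partial f_s}{\partial\bv}
=\xi_s\frac{\partial}{\partial\bv}\cdot
\left[\frac{T}{m_s}\frac{\partial f_s}{\partial\bv}+f_s\bv\right],
\qquad \Phi=G\ln r*\rho,
\end{equation}
where $\br,\bv\in\mathbb R^2$, $n_s=\int f_s\,d\bv$, $\rho=\sum_sm_sn_s$ and
$\int n_s\,d\br=N_s$.

Throughout the paper, the initial data are non-negative, smooth, compactly
supported, and invariant under simultaneous rotations of $\br$ and $\bv$. They need
not be small or close to a particular state, and they may carry angular momentum.
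The solution is global, smooth and rapidly decreasing, and it keeps this symmetry
(Appendix~\ref{exist}). The letters $c$ and $C$ denote positive constants that may
depend on the parameters and on the data, but not on time.

\subsection{The moment equations}

We introduce the following integrals over $d\br\,d\bv$:
\begin{gather*}
K_s=\frac12\int m_sv^2f_s,\qquad I_s=\int m_sr^2f_s,\qquad
J_s=\int m_s\,\br\cdot\bv\,f_s,\\
V_s=\int m_s\,\br\cdot\nabla\Phi\,f_s,\qquad H_s=\int f_s\ln f_s .
\end{gather*}
The energy is $E=\sum_sK_s+W$ with $W=\frac12\int\rho\Phi\,d\br$. Integrations by
parts in Eq.~(\ref{kp}) give
\begin{gather}
\dot I_s=2J_s,\qquad \dot J_s+\xi_sJ_s=2K_s-V_s,\label{virial}\\
\dot E=\sum_s2\xi_s(N_sT-K_s),\qquad
\dot H_s=2\xi_sN_s-\frac{\xi_sT}{m_s}\int\frac{|\nabla_{\bv}f_s|^2}{f_s}.\label{EH}
\end{gather}
Equation (\ref{virial}) is the damped Virial theorem of \cite{cs}, written for one
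species.

Let $u=\ln r$, and let $P_s(u,t)$ be the number of particles of species $s$ inside
the radius $e^u$. The enclosed mass is $\cM=\sum_sm_sP_s$. The angular average of
$\ln|\br-\br'|$ is $\max(u,u')$, so
\begin{equation}\label{gauss}
\br\cdot\nabla\Phi=G\cM,\qquad W=\frac G2\int u\,d(\cM^2).
\end{equation}
Consequently, for every set $A$ of species,
\begin{equation}\label{cross}
\sum_{s\in A}V_s=\frac G2M_A^2+X(A),\qquad
X(A)=G\sum_{s\in A,\;s'\notin A}m_sm_{s'}\int P_{s'}\,dP_s\ge0 .
\end{equation}

\section{Collapse rates and critical temperatures}\label{crit}

\subsection{The variational problem}

The following picture motivates our definitions; the proofs do not use it. By
Eq.~(\ref{EH}), a Maxwellian species at temperature $\theta$ has
$\dot H_s=2N_s\xi_s(1-T/\theta)$. A contraction of its radius as $e^{-at}$ requires
$\dot H_s=2N_sa$. The rate of collapse thus fixes the temperature, while the Virial
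theorem ties the temperatures to the masses.

We {\it define} the rates $(a_s)$ as the maximizer of
\begin{equation}\label{Theta}
\Theta(a)=\frac G4\sum_{s,s'}M_sM_{s'}\min(a_s,a_{s'})
+T\sum_sN_s\xi_s\ln\left(1-\frac{a_s}{\xi_s}\right),\qquad 0\le a_s<\xi_s .
\end{equation}
It exists and is unique, because $\Theta$ is strictly concave and tends to
$-\infty$ when some $a_s\to\xi_s$. We set
\begin{equation}\label{theta}
\theta_s=\frac{T}{1-a_s/\xi_s},\qquad
q(A)=\sum_{s\in A}N_s\theta_s-\frac G4M_A^2,\qquad \Lambda=q(\Omega).
\end{equation}
Let $\alpha_1>\dots>\alpha_k$ be the distinct positive rates (possibly $k=0$), and
let $\alpha_{k+1}=0$. We write $L_j=\{s:a_s=\alpha_j\}$,
$S_j=L_1\cup\dots\cup L_j$ and $S_0=\emptyset$. We call $L_1,\dots,L_k$ the {\it
shells}, their union $S=S_k$ the {\it core}, and $L_{k+1}$ the {\it halo}. The core
or the halo may be empty.

The optimality conditions follow from an argument that is standard in submodular
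optimization \cite{fuji}. The first term of $\Theta$ equals
$\frac G4\int_0^\infty M^2_{\{a_s>z\}}dz$. Increasing slightly the rates in a
subset $B\subset L_j$ cannot increase $\Theta$. Hence
\[
\sum_{s\in B}N_s\theta_s\ge\frac G4\left(M_B^2+2M_BM_{S_{j-1}}\right).
\]
Equality holds for $B=L_j$ and $j\le k$, since these rates can also be decreased.
We take $B=A\cap L_j$, use $M_{S_{j-1}}\ge M_{A\cap S_{j-1}}$, and sum over $j$.
This yields
\begin{equation}\label{opt}
q(A)\ge0\quad\text{for all }A,\qquad q(S_j)=0\quad\text{for }0\le j\le k.
\end{equation}
These conditions also characterize the maximizer. Indeed, they imply that the first
term of $\Theta(a')$ is at most $\sum_sN_s\theta_sa_s'$, with equality at $a'=a$,
and the resulting upper bound on $\Theta(a')$ is largest at $a'=a$.

We say that the parameters are {\it non-degenerate} if
\begin{equation}\label{nd}
q(A)>0\quad\text{for every $A$ other than }S_0,\dots,S_k .
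\end{equation}
This condition is not needed until Eq.~(\ref{sharp}).

\subsection{The sequence of critical temperatures}

For $0\le z<\min_s\xi_s$, let $\vartheta_s(z)=T/(1-z/\xi_s)$. By Eq.~(\ref{opt}),
\[
\frac G4M_A^2-\sum_{s\in A}N_s\vartheta_s(z)
\le\sum_{s\in A}N_s[\theta_s-\vartheta_s(z)]
\le\sum_{a_s>z}N_s[\theta_s-\vartheta_s(z)].
\]
Both inequalities are equalities for $A=\{a_s>z\}$, and the second is strict unless
$A$ contains this set. Thus $\{a_s>z\}$ is the smallest set that maximizes the left
side.

Taking $z=0$, we see that $S$ is the smallest maximizer of $\frac G4M_A^2-TN_A$. In
particular, it does not depend on the frictions. Removing a species $s$ from $S$
lowers this quantity, which gives $Gm_sM_S>2T$. Adding a species $s'\notin S$ does
not raise it, which gives $Gm_{s'}M_S<2T$. The core therefore consists of the
species with the heaviest particles.

We order the species so that $m_1\ge\dots\ge m_\ell$, and consider the least
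concave majorant of the points
\[
\Big(N_1+\dots+N_i,\ \frac G4(M_1+\dots+M_i)^2\Big),\qquad 0\le i\le\ell .
\]
Its slopes $T_1>\dots>T_p$ are the {\it critical temperatures}. The segment of
slope $T_j$ spans a group $\Gamma_j$ of consecutive species. By the above, $S$ is
the union of the groups with $T_j>T$. It follows that
\begin{equation}\label{Tj}
T_1=\max_{A\neq\emptyset}\frac{GM_A^2}{4N_A},\qquad
T_c=\frac1N\sum_jN_{\Gamma_j}T_j,\qquad
\Lambda=q(\Omega)-q(S)=\sum_jN_{\Gamma_j}(T-T_j)_+ .
\end{equation}
The bound $T\ge T_1$ is the subset condition of \cite{csw,wol,sw}. If all the
frictions equal $\xi$, the same argument with $z>0$ gives
\begin{equation}\label{equal}
a_s=\xi\,(1-T/T_j)_+,\qquad \theta_s=\max(T,T_j)\qquad(s\in\Gamma_j).
\end{equation}

\section{The Virial theorem at finite friction}\label{vir}

\subsection{The modified free energy}

Let $\tau=t+t_0$ with $t_0=\max(1,1/\min_s\xi_s)$, and let $\gamma=1/(2\tau)$. We
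set $\gamma_s=0$ in the core and $\gamma_s=\gamma$ in the halo. For species $s$, we
define
\[
\bw=\bv-\gamma_s\br,\quad
{\bf g}=\bw+\frac{\theta_s}{m_s}\nabla_{\bv}\ln f_s,\quad
\tilde K_s=\frac12\int m_sw^2f_s,\quad D_s=\int m_sg^2f_s .
\]
Thus $\tilde K_s=K_s-\gamma_sJ_s+\frac12\gamma_s^2I_s$, and $D_s$ measures the
departure from a local Maxwellian at temperature $\theta_s$. Integration by parts
in $\bv$ gives
\begin{equation}\label{ibp}
\int w_if_s\,d\bv=\int g_if_s\,d\bv,\qquad
\int m_sw_iw_jf_s\,d\bv=\theta_sn_s\delta_{ij}+\int m_sw_ig_jf_s\,d\bv .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}\label{KD}
2|\tilde K_s-N_s\theta_s|\le(2\tilde K_sD_s)^{1/2}.
\end{equation}
Expanding the square in $D_s$ and using $\xi_sT/\theta_s=\xi_s-a_s$, we can rewrite
the entropy balance (\ref{EH}) as
\begin{equation}\label{Hdot}
\dot H_s=2a_sN_s-\frac{\xi_sT}{\theta_s^2}\left[D_s-2(\tilde K_s-N_s\theta_s)\right].
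\end{equation}

We now combine Eqs.~(\ref{virial}) and (\ref{Hdot}) with the contribution of
species $s$ to $\dot E$. In the core, the kinetic energy cancels exactly:
\[
2\xi_s(N_sT-K_s)+\frac{d}{dt}\Big[\theta_sH_s+a_s\Big(\frac{\xi_s}2I_s+J_s\Big)\Big]
=-(\xi_s-a_s)D_s-a_s(V_s-2N_s\theta_s).
\]
In the halo, using $\dot\gamma=-2\gamma^2$, we find
\[
2\xi_s(N_sT-K_s)+\frac{d}{dt}\Big[TH_s+\gamma\Big(\frac{\xi_s}2I_s-J_s\Big)\Big]
=-\xi_sD_s+\gamma(V_s-2\tilde K_s)+\gamma^3I_s .
\]
This leads us to introduce
\begin{equation}\label{L}
\cL=E+\sum_s\theta_sH_s+\sum_{s\in S}a_s\Big(\frac{\xi_s}2I_s+J_s\Big)
+\gamma\sum_{s\notin S}\Big(\frac{\xi_s}2I_s-J_s\Big)+\Lambda\ln\tau .
\end{equation}
Corrections involving $\br\cdot\bv$ are familiar in hypocoercivity \cite{villani}
and in time-dependent rescalings \cite{dr}. The point here is to match them, species
by species, with the weights $\theta_s$.

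Let $X_j=X(S_j)$. Equations (\ref{cross}) and (\ref{opt}) give
\begin{equation}\label{Xj}
\sum_{s\in S_j}(V_s-2N_s\theta_s)=X_j\quad(j\le k),\qquad
\sum_{s\notin S}(V_s-2N_sT)=-2\Lambda-X_k .
\end{equation}
We sum the balances over $s$, writing
$a_s=\sum_{j\le k:\,s\in S_j}(\alpha_j-\alpha_{j+1})$. The result is the identity
\begin{equation}\label{Ldot}
\begin{split}
\dot\cL={}&-\sum_s(\xi_s-a_s)D_s-\sum_{j=1}^k(\alpha_j-\alpha_{j+1})X_j-\gamma X_k\\
&+\sum_{s\notin S}\left[\gamma^3I_s-2\gamma(\tilde K_s-N_sT)\right].
\end{split}
\end{equation}
If there is no halo, $\cL$ is an exact Lyapunov functional. In general,
Eq.~(\ref{KD}) gives
$2\gamma|\tilde K_s-N_sT|\le\frac12\xi_sD_s+\gamma^2\tilde K_s/\xi_s$ in the halo.
Therefore
\begin{equation}\label{Lineq}
\dot\cL+c\Big(\sum_sD_s+\sum_{j=1}^kX_j\Big)
\le C\gamma^2\sum_s\Big(\tilde K_s+\frac{I_s}{\tau}\Big).
\end{equation}

\subsection{The lower bound on the modified free energy}

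We need a form of the logarithmic Hardy-Littlewood-Sobolev inequality for systems
\cite{sw} that also controls the radius of each species. We prove it directly.

Consider first the terms of $\cL$ that are quadratic in $(\br,\bv)$. In the core,
since $0<a_s<\xi_s$,
\[
K_s+a_sJ_s+\tfrac12a_s\xi_sI_s\ge c\,(K_s+I_s).
\]
In the halo, since $\gamma\le\xi_s/2$,
\[
K_s-\gamma J_s+\tfrac12\gamma\xi_sI_s
=\tilde K_s+\tfrac12\gamma(\xi_s-\gamma)I_s\ge c\,(\tilde K_s+I_s/\tau).
\]

For the other terms, let $u_0=\frac12\ln\tau$ and
\[
h_s=\int f_s\ln(r^2f_s)=H_s+2\int u\,dP_s,\qquad
Q(u)=\sum_s\theta_sP_s-\frac G4\cM^2 .
\]
We have $Q(-\infty)=0$ and $Q(+\infty)=\Lambda$. Using Eq.~(\ref{gauss}) and
integrating by parts in $u$, we obtain
\begin{equation}\label{split}
W+\sum_s\theta_sH_s+\Lambda\ln\tau
=\sum_s\theta_sh_s+2\int_{-\infty}^{u_0}Q\,du+2\int_{u_0}^{\infty}(Q-\Lambda)\,du .
\end{equation}
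Let $\mu_s(t)$ be a median of $u$, so that $P_s(\mu_s)=N_s/2$. The spread of species
$s$ around it is
\[
\sigma_s=\int|u-\mu_s|\,dP_s=\int\min(P_s,N_s-P_s)\,du .
\]
We estimate the three terms of Eq.~(\ref{split}) in turn. Below, $\epsilon>0$ is
arbitrary.

(i) We compare $f_s$ with the probability density proportional to
$r^{-2}\exp(-\epsilon|u-\mu_s|-\epsilon m_sw^2/2)$. Its normalization does not
depend on $\mu_s$ or on $t$. The Gibbs inequality gives
$h_s\ge-\epsilon(\sigma_s+\tilde K_s)-C_\epsilon$. Hence
\[
h_s\ge|h_s|-2\epsilon(\sigma_s+\tilde K_s)-2C_\epsilon .
\]

(ii) For fixed $u$, form a random set $A$ by including each $s$ independently with
probability $P_s/N_s$. Then $M_A$ has mean $\cM$ and variance
$\sum_sm_s^2P_s(N_s-P_s)$, so
\[
Q=\mathbb E\,q(A)+\frac G4\sum_sm_s^2P_s(N_s-P_s).
\]
The set $A(u)=\{s:\mu_s<u\}$ has probability at least $2^{-\ell}$. Since $q\ge0$,
\begin{equation}\label{Qlow}
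Q(u)\ge2^{-\ell}q(A(u))+c\sum_s\min(P_s,N_s-P_s).
\end{equation}

(iii) We have $Q-\Lambda\ge-\sum_s\theta_s(N_s-P_s)$. The last term of
Eq.~(\ref{split}) is therefore at least $-CZ$, where
\begin{equation}\label{Z}
Z=\sum_s\int_{u_0}^\infty(N_s-P_s)\,du=\sum_s\int(u-u_0)_+\,dP_s
\le\epsilon\sum_s\frac{I_s}{\tau}+C_\epsilon .
\end{equation}
Equation (\ref{Qlow}) also gives $\sum_s\sigma_s\le C\int_{-\infty}^{u_0}Q\,du+Z$.

Collecting these estimates and choosing $\epsilon$ small, we get $\cL\ge c\,\cN-C$,
where
\[
\cN=\sum_s\Big(\tilde K_s+\frac{I_s}\tau+\sigma_s+|h_s|\Big)+\sum_{s\in S}I_s
+\int_{-\infty}^{u_0}Q\,du
\]
is a sum of non-negative terms. The right side of Eq.~(\ref{Lineq}) is then at most
$C\gamma^2(\cL+C)$. Since $\gamma^2$ is integrable in time, the Gronwall lemma
yields our basic estimate
\begin{equation}\label{basic}
\sup_{t\ge0}\cN(t)<\infty,\qquad
\int_0^\infty\Big(\sum_sD_s+\sum_{j=1}^kX_j\Big)dt<\infty .
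\end{equation}

\subsection{The evolution of the moment of inertia}

By Eq.~(\ref{basic}), the kinetic energies are bounded and $J_s=O(\sqrt\tau)$.
Equation (\ref{KD}) then gives
\begin{equation}\label{Kconv}
|K_s-N_s\theta_s|\le C\big(\sqrt{D_s}+\tau^{-1/2}\big).
\end{equation}
Summing Eq.~(\ref{virial}) over all species, we have
\[
\frac{d}{dt}\sum_s\Big(\frac{\xi_s}2I_s+J_s\Big)=2\sum_sK_s-\frac G2M^2
=2\Lambda+2\sum_s(K_s-N_s\theta_s).
\]
The Cauchy-Schwarz inequality gives $\int_0^t\sqrt{D_s}\,dt'=O(\sqrt t)$. We
conclude that, {\it for all masses, frictions and temperatures,}
\begin{equation}\label{law}
\sum_s\xi_sI_s(t)=4\Lambda t+O(\sqrt t).
\end{equation}
With the value (\ref{Tj}) of $\Lambda$, this is Eq.~(\ref{new}). The core does not
contribute to the growth, since its moment of inertia is bounded.

\section{Dynamical evolution of the mixture}\label{dyn}

\subsection{The temperature and the radius of each species}

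Let ${\cal G}_s(\bv)$ be the normalized Maxwellian proportional to
$e^{-m_sv^2/2\theta_s}$. The Gaussian logarithmic Sobolev inequality \cite{gross}
and the Pinsker inequality, applied at each $\br$, give
$\|f_s-n_s{\cal G}_s(\bw)\|_{L^1}\le C\sqrt{D_s}$. Replacing $\bw$ by $\bv$ costs at
most $C\gamma_s\sqrt{I_s}\le C\tau^{-1/2}$. An integrable function of time tends to
zero outside a set of finite measure. Hence, {\it as $t\to\infty$ outside a set of
finite measure,}
\begin{equation}\label{maxw}
K_s\to N_s\theta_s,\qquad \|f_s-n_s{\cal G}_s(\bv)\|_{L^1}\to0 .
\end{equation}

Since $h_s$ and $\sigma_s$ are bounded, the entropy determines the radius:
\begin{equation}\label{Hmu}
H_s=-2N_s\mu_s+O(1).
\end{equation}
Equations (\ref{KD}), (\ref{Hdot}) and (\ref{basic}) give $H_s=2a_sN_st+O(\sqrt t)$.
Therefore, {\it for all values of the parameters,}
\begin{equation}\label{rates}
\int|\ln r+a_st|\,f_s\,d\br\,d\bv=O(\sqrt t).
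\end{equation}
Thus each species of the core collapses entirely, at the exact exponential rate
$a_s$. No part of the halo collapses exponentially.

The error can be made bounded when condition (\ref{nd}) holds. By Eq.~(\ref{Z}),
every median satisfies $\mu_s\le u_0+C$. By Eqs.~(\ref{Qlow}) and (\ref{basic}),
the values $u<u_0$ for which $A(u)$ is not one of $S_0,\dots,S_k$ form a set of
bounded length. This has two consequences.

First, if $s$ is in the halo and $\mu_s<u<u_0$, then $A(u)\not\subset S$. Hence
$\mu_s=u_0+O(1)$.

Second, if $s$ and $s'$ are in the same shell and $\mu_s<u<\mu_{s'}$, then $A(u)$
contains $s$ but not $s'$. Hence $\mu_s-\mu_{s'}=O(1)$. To locate the shell,
we combine Eqs.~(\ref{virial}), (\ref{Hdot}) and (\ref{Xj}) into
\[
\frac{d}{dt}\sum_{s\in L_j}\Big[\frac{\theta_s^2}{\xi_sT}(H_s-2\alpha_jN_st)
-\frac{\xi_s}2I_s-J_s\Big]=X_j-X_{j-1}-\sum_{s\in L_j}D_s .
\]
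The right side is integrable, and $I_s$ and $J_s$ are bounded in the core. By
Eq.~(\ref{Hmu}), a positive combination of the quantities $\mu_s+\alpha_jt$, with
$s\in L_j$, is bounded. Their differences are bounded, so each of them is bounded.
We conclude that, {\it in the non-degenerate case,}
\begin{equation}\label{sharp}
\sup_{t\ge0}\int\Big|\ln\frac{r}{R_s(t)}\Big|\,f_s\,d\br\,d\bv<\infty,\qquad
R_s=\begin{cases}e^{-a_st}&\text{in the core,}\\ \sqrt\tau&\text{in the halo.}\end{cases}
\end{equation}

\subsection{The density profiles}

We keep assumption (\ref{nd}) and fix a non-empty $L=L_j$ with $j\le k+1$. Let $R(t)$
be its radius in Eq.~(\ref{sharp}), and let $M_*=M_{S_{j-1}}$ be the mass of the
inner shells. We set $\eta=0$ for a shell and $\eta=1$ for the halo. We denote by
$\nu_s(\cdot,t)$ the distribution of $y=\ln(r/R)$ for species $s$. We shall show that
its limits solve
\begin{equation}\label{prof}
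\begin{gathered}
\theta_s\frac{d\ln\nu_s}{dy}=2\theta_s-Gm_s\Big(M_*+\sum_{s'\in L}m_{s'}p_{s'}\Big)
-\frac\eta2\xi_sm_se^{2y},\\
p_s(y)=\int_{-\infty}^y\nu_s\,dy',\qquad p_s(+\infty)=N_s\qquad(s\in L).
\end{gathered}
\end{equation}
For a shell, this is the hydrostatic balance of isothermal components with
temperatures $\theta_s$ around a point mass $M_*$. For the halo, it describes a
self-similar solution of the Smoluchowski-Poisson system around the same kind of
point mass.

{\it Choice of times.} We work on the window $[t,t+\Delta]$, with $\Delta=R(t)$ for a
shell and $\Delta=R(t)^2$ for the halo. On this window, $R$ changes by a bounded
factor. Let
\[
\varepsilon(t)^2=\frac{\Delta}{R(t)^2}\int_t^{t+\Delta}\sum_{s\in L}D_s\,dt'.
\]
The mean of $\sqrt{D_s}$ on the window is at most $\varepsilon R/\Delta$. For the
halo, $\varepsilon\to0$ by Eq.~(\ref{basic}). For a shell, the Fubini theorem gives
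$\int_0^\infty\varepsilon^2dt\le C\int_0^\infty\sum_sD_s\,dt$, so $\varepsilon\to0$
outside a set of finite measure.

Take any sequence $t_i\to\infty$ with $\varepsilon(t_i)\to0$. By Eq.~(\ref{sharp}),
along a subsequence, each $\nu_s(\cdot,t_i)$ converges weakly to a measure
$\nu_s^\infty$ of mass $N_s$.

{\it The distribution is frozen on the window.} For a smooth, compactly supported
function $\phi(y)$, Eqs.~(\ref{kp}) and (\ref{ibp}) give
\[
\frac{d}{dt}\int\phi\,d\nu_s=\int\phi'\,\frac{\br\cdot{\bf g}}{r^2}\,f_s
+\alpha_j\int\phi'\,d\nu_s=O\Big(\frac{\sqrt{D_s}}{R}+\alpha_j\Big).
\]
The variation over the window is $O(\varepsilon+\alpha_j\Delta)$, which tends to
zero. Hence $\nu_s\to\nu_s^\infty$ uniformly on the window that starts at $t_i$.

{\it The local Virial theorem.} The quantity
$J_\phi=\int m_s\phi(y)\,\br\cdot\bv\,f_s$ obeys
\begin{equation}\label{local}
\dot J_\phi+\frac{\dot R}{R}J_{\phi'}+\xi_sJ_\phi
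=\int m_s\Big[\phi\,v^2+\phi'\,\frac{(\br\cdot\bv)^2}{r^2}\Big]f_s
-Gm_s\int\phi\,\cM\,d\nu_s .
\end{equation}
By Eq.~(\ref{ibp}) and the bound on $\tilde K_s$, the first term on the right equals
\[
\theta_s\int(2\phi+\phi')\,d\nu_s+O\big(\sqrt{D_s}+\gamma_sR\big),
\]
where $\gamma_sR\to0$. In the same way,
\[
J_\phi=\frac\eta2m_s\int\phi\,e^{2y}\,d\nu_s+O\big(R\sqrt{D_s}\big).
\]
We average Eq.~(\ref{local}) over the window, using a smooth weight that vanishes at
both ends, and integrate the term $\dot J_\phi$ by parts in time. For a shell and for
the halo alike, the means of $\sqrt{D_s}$, $R\sqrt{D_s}$, $|J_\phi|/\Delta$ and
$|J_{\phi'}\dot R/R|$ tend to zero. It follows that
\begin{equation}\label{weak}
\theta_s\int(2\phi+\phi')\,d\nu_s^\infty
-\frac\eta2\xi_sm_s\int\phi\,e^{2y}\,d\nu_s^\infty
=\lim_{i\to\infty}Gm_s\Big\langle\int\phi\,\cM\,d\nu_s\Big\rangle,
\end{equation}
where the brackets denote the weighted average.

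Since $0\le\cM\le M$, Eq.~(\ref{weak}) shows that the derivative of $\nu_s^\infty$ is
a locally finite measure. In particular, $\nu_s^\infty$ has no atom, so the
cumulative distributions converge uniformly to their limits $p_s$. By
Eq.~(\ref{sharp}), the other species move to $y=-\infty$ if they belong to $S_{j-1}$,
and to $y=+\infty$ otherwise. Thus $\cM\to M_*+\sum_{s'\in L}m_{s'}p_{s'}$ uniformly
on the support of $\phi$. Equation (\ref{weak}) is now the weak form of a linear
first-order equation for $\nu_s^\infty$ with continuous coefficients. Therefore
$\nu_s^\infty$ is a positive $C^1$ function and solves Eq.~(\ref{prof}).

This proves that Eq.~(\ref{prof}) has a solution. Appendix~\ref{uniq} shows that it
is unique for the halo, and unique up to a common translation in $y$ for a shell. In
each shell, we choose one species $s_j$, set $\lambda_j=e^{\mu_{s_j}}$, and fix the
translation by $p_{s_j}(0)=N_{s_j}/2$. All the subsequences then have the same limit.
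We conclude that, {\it in the non-degenerate case,}
\begin{gather}
c\le\lambda_j(t)\,e^{\alpha_jt}\le C,\qquad
\sup_y\big|P_s(y+\ln\lambda_j(t),t)-p_s(y)\big|\to0
\qquad(s\in L_j,\ j\le k),\label{shell}\\
\sup_y\big|P_s(y+\tfrac12\ln t,t)-p_s(y)\big|\to0\qquad(s\notin S).\label{halo}
\end{gather}
{\it The limit (\ref{shell}) holds as $t\to\infty$ outside a set of finite measure.
The limit (\ref{halo}) holds without any exceptional set.}

\subsection{The case of two species}

If a shell contains a single species, Eq.~(\ref{opt}) gives
$\theta_s=\frac G4m_s(M_s+2M_*)$. Equation (\ref{prof}) is then solved by
$p_s=N_s/(1+e^{-2by})$. In units of $\lambda_j$, the limiting density is
\begin{equation}\label{explicit}
n_s(r)=\frac{N_sb}{\pi}\,\frac{r^{2b-2}}{(1+r^{2b})^2},\qquad b=\frac{M_s}{M_s+2M_*}.
\end{equation}
For $M_*=0$, this is the isothermal cylinder of Ostriker \cite{ostriker}. For
$M_*>0$, it has a cusp at the origin.

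Take two species with $m_1M_1>m_2(M_2+2M_1)$. There are two critical temperatures,
\[
T_1=\frac G4m_1M_1,\qquad T_2=\frac G4m_2(M_2+2M_1).
\]
For equal frictions, the rates are given by Eq.~(\ref{equal}), and condition
(\ref{nd}) holds whenever $T\ne T_1,T_2$. For instance, $M_1=M_2$ and $m_1=9m_2$ give
$T_1=\frac52T_c$ and $T_2=\frac56T_c$. For $T_c<T<\frac52T_c$, half of the mass
collapses although Eq.~(\ref{old}) has a positive slope. For $\frac56T_c<T<T_c$, half
of the mass evaporates although this slope is negative.

Unequal frictions can reverse the order of the shells. Suppose that $T<Gm_2M_2/4$ and
that $\xi_2/\xi_1$ is large enough. Then conditions (\ref{opt}) and (\ref{nd}) are
satisfied by
\[
a_2=\xi_2\Big(1-\frac{4T}{Gm_2M_2}\Big)>
a_1=\xi_1\Big(1-\frac{4T}{Gm_1(M_1+2M_2)}\Big)>0 ,
\]
and the light particles form the inner shell. The masses thus decide which species
collapse, while the frictions also influence how they are nested.

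\section{Conclusion}

We have obtained the large time form of the two-dimensional Virial theorem at finite
friction, together with the evolution that underlies it. The single temperature $T_c$
is replaced by the sequence $T_1>\dots>T_p$, of which it is the average. We can
distinguish three regimes:

(1) For $T>T_1$, condition (\ref{nd}) is automatic and the whole gas evaporates
self-similarly. The overdamped law (\ref{old}) gives the correct slope at every
friction.

(2) For $T_p<T<T_1$, the groups with $T_j>T$ collapse, while the moment of inertia of
the other groups grows linearly. This regime exists as soon as $p\ge2$, and it
contains $T_c$. Nothing special happens at $T_c$ unless it coincides with some $T_j$.
The separation of a hot, heavy core is reminiscent of the Spitzer instability of star
clusters \cite{spitzer}.

(3) For $T<T_p$, all the species collapse, in one or several shells. Each species
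stays hotter than the bath, and equipartition generally fails, even inside a shell if
the frictions differ.

Equations (\ref{law}), (\ref{maxw}) and (\ref{rates}) hold for all parameters,
including the critical temperatures themselves. The sharper statements (\ref{sharp}),
(\ref{shell}) and (\ref{halo}) require condition (\ref{nd}). We have not removed the
exceptional times in Eqs.~(\ref{maxw}) and (\ref{shell}), nor shown that
$\lambda_je^{\alpha_jt}$ has a limit. Rotational symmetry is essential to our proof,
because it fixes the sign of $X(A)$ in Eq.~(\ref{cross}). Non-symmetric data and the
corrections due to finite $N$ are not treated here.

\appendix

\section{Global smooth solutions}\label{exist}

The classical two-dimensional theory \cite{npt,degond} does not depend on the number
of species. We recall the estimates. Here, constants may depend on a fixed final time.

For a given smooth field, the solution of Eq.~(\ref{kp}) is
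$f_s(\br,\bv,t)=e^{2\xi_st}\,\mathbb E f_s^0({\bf X}_t,{\bf Y}_t)$. The process starts
from $(\br,\bv)$ and obeys
\[
d{\bf X}=-{\bf Y}\,dt',\qquad
d{\bf Y}=[\nabla\Phi({\bf X},t-t')+\xi_s{\bf Y}]\,dt'+\sqrt{2\xi_sT/m_s}\,d{\bf B},
\]
where ${\bf B}$ is a Brownian motion. Let $F(t)=\int_0^t\|\nabla\Phi\|_\infty dt'$, and
let $v_0$ bound the initial speeds. For each realization of the noise, the integrand
vanishes unless $\bv$ lies in a disc of radius $v_0+F$. Hence
$\|\rho\|_\infty\le C(v_0+F)^2$. Since
$\|\nabla\Phi\|_\infty\le C(M\|\rho\|_\infty)^{1/2}$, we get $\dot F\le C(v_0+F)$, and
$F$ remains finite.

The noise is additive, so differentiating the flow gives
$\|\nabla\rho\|_\infty\le C\exp(C\int_0^t\|\nabla^2\Phi\|_\infty dt')$. The standard
potential estimate $\|\nabla^2\Phi\|_\infty\le C\ln(e+\|\nabla\rho\|_\infty)$ and the
Gronwall lemma then bound both quantities. Higher derivatives obey linear Gronwall
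inequalities. The integrand also vanishes unless $r+v\le C(1+\sup|{\bf B}|)$, so all
the derivatives of $f_s$ decrease rapidly.

The Picard iterates satisfy the same bounds. For two given fields, the same formula
gives $\|\delta\rho\|_{L^1\cap L^\infty}\le C\int_0^t\|\nabla\delta\Phi\|_\infty dt'$,
while the field generated by $\delta\rho$ is at most
$C\|\delta\rho\|_{L^1\cap L^\infty}$. The iteration therefore converges to a unique
global solution, and uniqueness preserves the symmetry.

Finally, for a non-negative smooth function, $|\nabla f|^2/f$ is bounded locally by
the $C^2$ norm of $f$. It is thus integrable here, and the entropy identity (\ref{EH})
follows by letting $\epsilon\to0$ in $\int f_s\ln(f_s+\epsilon)$.

\section{Uniqueness of the profiles}\label{uniq}

For $\eta=0$, Eq.~(\ref{prof}) is a singular Liouville system; see \cite{lz} for
related uniqueness theorems. We give a short proof adapted to our case. It uses
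displacement convexity \cite{mccann} in the variable $y$.

A solution $\nu_s$ of Eq.~(\ref{prof}) is log-concave and integrable, so it decreases
exponentially. When $\eta=1$, it decreases faster than any exponential at $+\infty$.
Let $U_s(x)$, for $0<x<N_s$, be the inverse function of $p_s$, and let
$\pi_s=\nu_s(U_s)=1/U_s'$. With $Y_{ss'}(x,x')=U_s(x)-U_{s'}(x')$, Eq.~(\ref{prof})
becomes
\[
\theta_s\pi_s'=2\theta_s-Gm_s\Big(M_*+\frac{M_L}2\Big)
-\frac G2\sum_{s'\in L}m_sm_{s'}\int{\rm sgn}\,Y_{ss'}\,dx'-\frac\eta2\xi_sm_se^{2U_s}.
\]
The right side is square integrable. Hence $\pi_s$ vanishes at least like a square
root at both ends of the interval, where $U_s$ diverges at most logarithmically.

Consider two solutions, the second being marked with a tilde. We subtract their
equations, multiply by $U_s-\tilde U_s$, integrate and sum over $s$. The boundary
terms vanish by the previous remark. After symmetrizing the double sum, we obtain
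\begin{multline*}
\sum_s\theta_s\int\frac{(\pi_s-\tilde\pi_s)^2}{\pi_s\tilde\pi_s}\,dx
+\frac\eta2\sum_s\xi_sm_s\int(e^{2U_s}-e^{2\tilde U_s})(U_s-\tilde U_s)\,dx\\
+\frac G4\sum_{s,s'}m_sm_{s'}\iint({\rm sgn}\,Y_{ss'}-{\rm sgn}\,\tilde Y_{ss'})
(Y_{ss'}-\tilde Y_{ss'})\,dx\,dx'=0 .
\end{multline*}
The three terms are non-negative, so they all vanish. The first shows that
$U_s-\tilde U_s$ is a constant $c_s$. The third forces $c_s=c_{s'}$, because
$\tilde Y_{ss'}$ is continuous and takes every real value. If $\eta=1$, the second
forces $c_s=0$. This proves the uniqueness used in Sec.~\ref{dyn}.

\end{document}
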